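\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}
\title{A short proof of the decay of radiation profiles of non-radiative solutions to the energy sub-critical wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shen and Wang proved that the radiation profile of a weakly non-radiative solution to a 3D wave equation with a non-linearity of order $p\in(3,5)$ has tails of size $r^{-(p-3)/2}$ in the critical Sobolev norm, without any symmetry assumption. Their proof depends on a difficult geometric inequality for the adjoint Radon transform. We give a short proof in which the only geometry is the area of a spherical zone. It needs neither interpolation theory nor scattering theory, and it also covers the energy critical exponent $p=5$.
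\end{abstract}

\section{Introduction}

The purpose of this note is to prove the main theorem of Li-Shen-Wang \cite{LSW}, on non-radiative solutions to energy sub-critical wave equations, by a short and elementary argument.

\subsection{Background}

\paragraph{Radiation fields} For large times a free wave, i.e.\ a solution to $\partial_t^2u-\Delta u=0$, is described by a function on $\Rm\times\Sm^{d-1}$. This goes back to Friedlander \cite{Friedlander}. The version below can be found in Duyckaerts-Kenig-Merle \cite{DKM19}. It motivates the definitions but is not used in the proof of the main result.

\begin{theorem}[Radiation field]\label{radiation}
Let $d\geq3$, write $\theta=x/|x|$ and set
\[
 (\mathbf{A}_t^\pm G)(x)=|x|^{-\frac{d-1}{2}}\,G(|x|\mp t,\theta)\,(1,\mp\theta).
\]
For each free wave $u$ with data $(u_0,u_1)\in\dot H^1\times L^2(\Rm^d)$ there are $G_\pm\in L^2(\Rm\times\Sm^{d-1})$ such that
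\begin{equation}\label{convergence}
 \nabla_{t,x}u(\cdot,t)-\mathbf{A}_t^\pm G_\pm\longrightarrow0\qquad\text{as } t\to\pm\infty
\end{equation}
in $L^2(\Rm^d)$. Both maps $(u_0,u_1)\mapsto\sqrt2\,G_\pm$ are bijective isometries.
\end{theorem}

\paragraph{Radiation profiles} The functions $G_\pm$ are the radiation profiles of the data. In dimension $3$ we have $G_+(s,\omega)=-G_-(-s,-\omega)$ and
\begin{equation}\label{radon}
 G_-=-\frac1{4\pi}\left(\partial_s^2\mathcal{R}u_0+\partial_s\mathcal{R}u_1\right),
\end{equation}
where $\mathcal{R}f(s,\omega)$ is the integral of $f$ over the plane $x\cdot\omega=s$. See Lax-Phillips \cite{LP}, C\^ote-Laurent \cite{CL1} and Li-Shen-Wei \cite{LSWei}. The Fourier transform of \eqref{radon} defines the profile of data with infinite energy as well.

\paragraph{Non-radiative solutions} A solution is $R$-weakly non-radiative if it becomes negligible in the region $|x|>R+|t|$ in both time directions. Such solutions are the main obstruction in the channel of energy method. For the radial theory we refer to \cite{CDKM,DKM13,Shen}. A free wave in $\Rm^3$ is $R$-weakly non-radiative exactly when its profile vanishes for $|s|>R$.

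\paragraph{Non-linear equations} Consider $\partial_t^2u-\Delta u=F(x,t,u)$ in $\Rm^3$, with $F$ of order $|u|^p$. The profile of the data of a non-radiative solution is then expected to decay rather than vanish. For $p=5$, Li-Shen-Wang-Wei \cite{LSWW} bounded its $L^2$ norm on $|s|>r$ by $r^{-\kappa}$ for every $\kappa<1$, and C\^ote-Laurent \cite{CL2} showed that the small non-radiative data form a manifold. For $3<p<5$, Li-Shen-Wang \cite{LSW} obtained the rate $r^{-(p-3)/2}$ in the critical Sobolev norm. Both decay theorems rest on the inequality
\begin{equation}\label{L6}
 \int_{|x|>r}\left|\int_{\Sm^2}G(x\cdot\omega,\omega)\,d\omega\right|^6dx\lesssim\frac{|I|^2}{r^2}\,\|G\|_{L^2}^6
\end{equation}
for $G$ supported in $I\times\Sm^2$, where $I$ is an interval. This inequality is the subject of a separate paper \cite{LSWgeo}, which expands the sixth power and analyses pairs of ``reciprocal'' triangles in a planar annulus.

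\subsection{Main topics}

\paragraph{The goal} Let $3<p\leq5$ and $s_p=3/2-2/(p-1)$. We prove that the profile $G$ of the data of a weakly non-radiative solution satisfies
\[
 \left\|\mathbf{1}_{\{\pm s>r\}}\,G\right\|_{L^2(\Sm^2;\dot H^{s_p-1}(\Rm))}\lesssim r^{-\frac{p-3}{2}}
\]
for all large $r$. The precise statement is Proposition \ref{main}. For $p<5$ it is the main result of \cite{LSW}, namely Proposition 4.6 there. We use two classical facts without proof, both of which are also used in \cite{LSW}: the Strichartz estimates, and the boundedness of sharp cut-offs on $\dot H^\sigma(\Rm)$ for $|\sigma|<1/2$.

\paragraph{The idea} We keep the outline of \cite{LSW,LSWW}. The tails of $G$ are bounded by the $p$-th power of an exterior Strichartz norm, and this norm is estimated by cutting $G$ into dyadic pieces in $s$. Each of the three steps is then carried out in a simpler way.
\begin{itemize}
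\item If the profile is supported in $I\times\Sm^2$, only a zone of directions of area at most $2\pi|I|/|x|$ contributes to the free wave at $(x,t)$. At each frequency, Cauchy-Schwarz therefore gains a factor $(|I|/|x|)^{1/2}$. We sum over frequencies by the pointwise optimization of Hedberg \cite{Hedberg}, which is also familiar from refined Sobolev inequalities (compare \cite{GMO}). This replaces \eqref{L6} and the complex interpolation in \cite[Lemma 3.3]{LSW}.
\item Data supported in a ball have a compactly supported Radon transform. Applying this classical fact at large finite times bounds the tails of $G$. It replaces the fixed-point and scattering arguments of \cite{LSW}, together with the extension of \eqref{convergence} to sub-critical spaces on which they rely.
\item One discrete Gronwall inequality gives the final exponent. It replaces the recursion lemma and the subsequent second estimate in \cite{LSW}.
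\end{itemize}

\paragraph{Structure of this work} Section 2 contains the basic properties of profiles, Section 3 the linear decay estimate, and Section 4 the main result. The extension of \eqref{convergence} just mentioned is the other result of \cite{LSW}. We do not need it, but record its proof in the appendix for completeness.

\paragraph{Notations} Throughout, $3<p\leq5$ and
\[
 s_p=\frac32-\frac2{p-1}\in\Big(\frac12,1\Big],\qquad\gamma=\frac{p-3}{2p},\qquad\mathcal{H}^\beta=\dot H^\beta\times\dot H^{\beta-1}(\Rm^3).
\]
We write $\vec u=(u,u_t)$. For a function $G(s,\omega)$, the space $\dot H^\sigma$ means $L^2(\Sm^2;\dot H^\sigma(\Rm))$, and $\hat G(\nu,\omega)$ is the Fourier transform in $s$. Our convention is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Implicit constants may depend on $p$, and in Section 4 also on $F$ and $u$.

\section{Radiation profiles in energy sub-critical space}

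Following \eqref{radon}, we define the profile $G$ of $(u_0,u_1)$ by
\begin{equation}\label{profile}
 \hat G(\nu,\omega)=\frac1{4\pi}\left(\nu^2\hat u_0(\nu\omega)-i\nu\hat u_1(\nu\omega)\right).
\end{equation}
This is the profile in the negative time direction. Changing the time direction or the sign convention for the Fourier transform replaces $G$ by $\pm G(-s,-\omega)$, which does not affect the main result. The next lemma is well known.

\begin{lemma}\label{basic}
Let $1/2<\beta\leq1$.
\begin{itemize}
\item[(a)] The map $(u_0,u_1)\mapsto\sqrt2\,G$ is a bijective isometry from $\mathcal{H}^\beta$ to $\dot H^{\beta-1}$. We write $\bU G$ for the free wave whose initial data have profile $G$.
\item[(b)] The data of $\bU G$ at time $t$ have profile $G(s+t,\omega)$. If $G\in L^2$, then
\begin{equation}\label{plane}
 \bU G(x,t)=\frac1{2\pi}\int_{\Sm^2}G(x\cdot\omega+t,\omega)\,d\omega\qquad\text{for a.e. }(x,t).
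\end{equation}
\item[(c)] If $(u_0,u_1)$ vanishes for $|x|>\rho$, then $G$ vanishes for $|s|>\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Formula \eqref{profile} is equivalent to the two identities
\begin{equation}\label{inverse}
\begin{aligned}
 \nu^2\hat u_0(\nu\omega)&=2\pi\big(\hat G(\nu,\omega)+\hat G(-\nu,-\omega)\big),\\
 -i\nu\hat u_1(\nu\omega)&=2\pi\big(\hat G(\nu,\omega)-\hat G(-\nu,-\omega)\big)
\end{aligned}
\end{equation}
for $\nu>0$. The parallelogram law and Plancherel's theorem give (a).

The free flow multiplies \eqref{profile} by $e^{i\nu t}$, which is the first claim in (b). If $\hat G\in L^1\cap L^2$, then \eqref{plane} at $t=0$ follows from \eqref{inverse} by Fourier inversion in polar coordinates, and the first claim gives it at all times. The general case follows by density, since both sides of \eqref{plane} are continuous from $L^2$ to $L^2_{\rm loc}(\Rm^3\times\Rm)$. For the left side use (a) and $\dot H^1\subset L^6$; for the right side integrate first in $t$.

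Finally, in (c), $\nu\mapsto\hat u_j(\nu\omega)$ is the Fourier transform of the push-forward of $u_j$ under $x\mapsto x\cdot\omega$. This distribution and its derivatives are supported in $[-\rho,\rho]$.
\end{proof}

\section{Decay estimates of linear waves}

\subsection{Notations and preliminary results}

\paragraph{Cut-off operators} For an open interval $I$, let $\bP_I$ be multiplication by $\mathbf{1}_I(s)$, and put $\bP_r^+=\bP_{(r,\infty)}$, $\bP_r^-=\bP_{(-\infty,-r)}$. These operators extend by continuity to $\dot H^\sigma$ for $|\sigma|<1/2$, and
\begin{equation}\label{cutoff}
 \|\bP_IG\|_{\dot H^\sigma}\lesssim_\sigma\|G\|_{\dot H^\sigma}\qquad\text{uniformly in } I.
\end{equation}
See \cite{Strichartz,Triebel}; the homogeneous, uniform version follows from the case of a half-line by dilation, translation and reflection. By density, $\bP_I\bP_J=\bP_{I\cap J}$ and cut-offs to adjacent intervals add up. Also $\bP_IG=0$ if $G$ vanishes for $s\in I$, because no non-zero element of $\dot H^\sigma(\Rm)$ is supported in a finite set.

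\paragraph{Strichartz estimates} Call $(q,m)$ admissible if $2<q\leq\infty$, $2\leq m<\infty$ and $1/q+1/m\leq1/2$. We recall the following from Ginibre-Velo \cite{GV}.

\begin{proposition}[Strichartz estimates]
Let $(q,m)$ and $(\tilde q,\tilde m)$ be admissible, with $1/q+3/m=3/2-\beta$ and $1/\tilde q+3/\tilde m=1/2+\beta$. If $\partial_t^2w-\Delta w=f$ on $\Rm^3\times J$, where $J\ni0$ is an interval, then
\[
 \sup_{t\in J}\|\vec w(t)\|_{\mathcal{H}^\beta}+\|w\|_{L^q(J;L^m)}\lesssim\|\vec w(0)\|_{\mathcal{H}^\beta}+\|f\|_{L^{\tilde q'}(J;L^{\tilde m'})}
\]
with a constant independent of $J$.
\end{proposition}

We work with the spaces $Y$ and $Z$ of \cite{LSW} and one further space $W$:
\[
 Y=L_t^{\frac{2p}{1+s_p}}L_x^{\frac{2p}{2-s_p}},\qquad
 Z=L_t^{\frac{2}{1+s_p}}L_x^{\frac{2}{2-s_p}},\qquad
 W=L_t^{\frac{6}{1+s_p}}L_x^{\frac{6}{2-s_p}}.
\]
Norms are taken over all of space-time unless a region is indicated. By definition,
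\begin{equation}\label{powers}
 \big\||f|^p\big\|_Z=\|f\|_Y^p,\qquad\big\||f|^3\big\|_Z=\|f\|_W^3.
\end{equation}
The exponents of $Y$ and $Z$ satisfy the conditions of the proposition with $\beta=s_p$. Those of $W$ are admissible and correspond to $\beta_0=(1+s_p)/3\in(1/2,2/3]$. Hence
\begin{align}
 \sup_t\|\vec w(t)\|_{\mathcal{H}^{s_p}}+\|w\|_Y&\lesssim\|\vec w(0)\|_{\mathcal{H}^{s_p}}+\|\partial_t^2w-\Delta w\|_Z,\label{strY}\\
 \|\bU G\|_W&\lesssim\|G\|_{\dot H^{\beta_0-1}}.\label{strW}
\end{align}

\subsection{Decay estimates}

For $p<5$ the following estimate is \cite[Lemma 3.3]{LSW}, where it is deduced from \eqref{L6}.

\begin{lemma}\label{decay}
For every $G\in\dot H^{s_p-1}$, every bounded interval $I$ and every $r>0$,
\[
 \|\bU\bP_IG\|_{Y(|x|>r)}\lesssim\left(\frac{|I|}{r}\right)^{\gamma}\|G\|_{\dot H^{s_p-1}}.
\]
\end{lemma}

\begin{proof}
Assume $\|G\|_{\dot H^{s_p-1}}=1$. For $j\in\mathbb{Z}$ let $G_j$ be the part of $G$ with frequencies $2^j\leq|\nu|<2^{j+1}$, and let $c_j=\|G_j\|_{\dot H^{s_p-1}}$, so that $\sum c_j^2=1$. Put $w=\bU\bP_IG$ and $w_j=\bU\bP_IG_j$. By \eqref{cutoff} and \eqref{strY}, $w=\sum w_j$ in $Y$. Set
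\[
 a=\frac32-s_p=\frac2{p-1},\qquad b=s_p-\beta_0=\frac{p-3}{3}\,a.
\]
We bound $w_j$ in two ways.

First, Cauchy-Schwarz in $\nu$ gives $\sup_s|G_j(s,\omega)|\lesssim2^{aj}\|G_j(\cdot,\omega)\|_{\dot H^{s_p-1}(\Rm)}$. The set $\{\omega\in\Sm^2:x\cdot\omega+t\in I\}$ lies between two parallel planes at distance $|I|/|x|$, so its area is at most $2\pi|I|/|x|$. Since $\bP_IG_j\in L^2$, formula \eqref{plane} and Cauchy-Schwarz in $\omega$ yield
\[
 |w_j|\lesssim2^{aj}A,\qquad\text{where}\quad A=(|I|/|x|)^{1/2}.
\]

Second, \eqref{strW} and \eqref{cutoff} give $\|w_j\|_W\lesssim\|G_j\|_{\dot H^{\beta_0-1}}\lesssim2^{-bj}c_j$. Both exponents of $W$ exceed $2$, so by Minkowski's inequality
\[
 |w_j|\leq2^{-bj}V,\qquad\text{where}\quad V=\Big(\sum_k2^{2bk}|w_k|^2\Big)^{1/2}\quad\text{satisfies}\quad\|V\|_W\lesssim1.
\]

At almost every point we now sum two geometric series, switching from the first bound to the second at $2^{(a+b)j}\simeq V/A$:
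\[
 |w|\lesssim\sum_j\min\left(2^{aj}A,\,2^{-bj}V\right)\lesssim A^{\frac b{a+b}}V^{\frac a{a+b}}.
\]
Since $a/(a+b)=3/p$, this says that
\begin{equation}\label{pointwise}
 |w|^p\lesssim(|I|/|x|)^{\frac{p-3}2}\,V^3.
\end{equation}
Taking the $Z$ norm over $|x|>r$ and using \eqref{powers} proves the lemma.
\end{proof}

\section{Non-radiative solutions to non-linear equations}

Let $F$ be a Borel function with $|F(x,t,u)|\lesssim|u|^p$, and consider
\begin{equation}\label{nlw}
 \partial_t^2u-\Delta u=F(x,t,u),\qquad\vec u(0)=(u_0,u_1)\in\mathcal{H}^{s_p}.
\end{equation}
A global solution is a function $u$ with $\vec u\in C(\Rm;\mathcal{H}^{s_p})$ and $\|u\|_{Y(|t|<T)}<\infty$ for all $T$, which satisfies Duhamel's formula. The Lipschitz condition on $F$ assumed in \cite{LSW} will not be needed. We use the definition of that paper.

\begin{definition}\label{nonrad}
A global solution $u$ is $R$-weakly non-radiative if there are times $t_k$ and data $\vec v_k\in\mathcal{H}^{s_p}$, $k\in\mathbb{Z}$, such that $\vec u(t_k)=\vec v_k$ for $|x|>R+|t_k|$, and
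\[
 t_k\to\pm\infty,\qquad\|\vec v_k\|_{\mathcal{H}^{s_p}}\to0\qquad\text{as } k\to\pm\infty.
\]
\end{definition}

Fix such a solution. Let $G$ be the profile of $(u_0,u_1)$, let $u_L=\bU G$, and let $\chi_r$ be the characteristic function of $\{|x|>r+|t|\}$. Define
\[
 S(r)=\|\chi_ru_L\|_Y.
\]
Since $u_L\in Y$, dominated convergence shows that $S(r)$ decreases to $0$ as $r\to\infty$.

\begin{lemma}\label{tail}
There is $r_0>R$ such that $\|\bP_r^\pm G\|_{\dot H^{s_p-1}}\lesssim S(r)^p$ for all $r\geq r_0$.
\end{lemma}

\begin{proof}
Let $r>R$, and let $w$ solve the linear equation $\partial_t^2w-\Delta w=\chi_rF(x,t,u)$ with zero data. By finite speed of propagation, $\vec u(t)=\vec u_L(t)+\vec w(t)$ for $|x|>r+|t|$. By \eqref{strY} and \eqref{powers}, the continuous function $y(T)=\|\chi_ru\|_{Y(|t|<T)}$ therefore satisfies
\[
 y(0)=0,\qquad y(T)\leq S(r)+Cy(T)^p.
\]
For large $r$, continuity forces $y(T)\leq2S(r)$ for all $T$. Then \eqref{strY} gives
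\[
 \sup_t\|\vec w(t)\|_{\mathcal{H}^{s_p}}\lesssim S(r)^p.
\]

The data $\vec u_L(t_k)+\vec w(t_k)-\vec v_k$ vanish for $|x|>r+|t_k|$. Write the profile of $\vec w(t_k)-\vec v_k$ as $E_k(s+t_k,\omega)$. By Lemma \ref{basic} (b) and (c),
\[
 G+E_k=0\qquad\text{for }|s-t_k|>r+|t_k|.
\]
This region contains $\{s>r\}$ if $t_k<0$, and $\{s<-r\}$ if $t_k>0$. So whenever $\mp t_k>0$, \eqref{cutoff} and Lemma \ref{basic} (a) give
\[
 \|\bP_r^\pm G\|_{\dot H^{s_p-1}}=\|\bP_r^\pm E_k\|_{\dot H^{s_p-1}}\lesssim S(r)^p+\|\vec v_k\|_{\mathcal{H}^{s_p}}.
\]
Let $k\to\mp\infty$.
\end{proof}

We can now prove the main result.

\begin{proposition}\label{main}
Let $3<p\leq5$, let $u$ be an $R$-weakly non-radiative solution to \eqref{nlw}, and let $G$ be the radiation profile of its initial data in the negative time direction. Then for all $r\geq r_0(u)$,
\[
 \|\bP_r^\pm G\|_{\dot H^{s_p-1}}\lesssim r^{-\frac{p-3}2}.
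\]
\end{proposition}

\begin{proof}
By Lemma \ref{tail} it suffices to show $S(r)\lesssim r^{-\gamma}$. Put $r_k=2^kr_0$ and $S_k=S(r_k)$. For $n\geq1$ write
\begin{equation}\label{split}
 G=\bP_{(-r_0,r_0)}G+\sum_\pm\sum_{k=0}^{n-1}\bP_{\pm(r_k,r_{k+1})}\bP_{r_k}^\pm G+\sum_\pm\bP_{r_n}^\pm G.
\end{equation}
We estimate the corresponding free waves in $Y(|x|>r_n)$, using \eqref{strY} for the last sum and Lemma \ref{decay} for all other terms. Together with Lemma \ref{tail} this gives
\[
 S_n\lesssim2^{-\gamma n}+\sum_{k=0}^{n-1}2^{\gamma(k-n)}S_k^p+S_n^p.
\]
Since $S_n\leq S_{n-1}$, the last term can be absorbed into the sum. Thus, for a constant $C$ and all $n\geq0$,
\[
 2^{\gamma n}S_n\leq M_n:=C+C\sum_{k<n}2^{\gamma k}S_k^p.
\]
It follows that $M_{n+1}\leq(1+CS_n^{p-1})M_n$, and hence
\[
 2^{\gamma n}S_n\leq C\prod_{k<n}\left(1+CS_k^{p-1}\right).
\]
Because $S_k\to0$, the product is $O(2^{\gamma n/2})$, so $S_n=O(2^{-\gamma n/2})$. But then $\sum S_k^{p-1}<\infty$ and the product is bounded. Therefore $S_n\lesssim2^{-\gamma n}$, and $S(r)\lesssim r^{-\gamma}$ by monotonicity.
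\end{proof}

\begin{remark}
The tails are in fact $o(r^{-(p-3)/2})$, so the constant in Proposition \ref{main} can be taken to be $1$ after enlarging $r_0(u)$. Indeed, starting \eqref{split} at $r_N$ instead of $r_0$ gives, for $n>N$,
\[
 r_n^\gamma S_n\lesssim r_n^\gamma\|\bU\bP_{(-r_N,r_N)}G\|_{Y(|x|>r_n)}+\sum_{k\geq N}r_k^\gamma S_k^p.
\]
The first term tends to $0$ as $n\to\infty$, by \eqref{pointwise} and $\|V\|_{W(|x|>r)}\to0$. The second tends to $0$ as $N\to\infty$, because $S_k\lesssim r_k^{-\gamma}$.
\end{remark}

\begin{remark}
For $p=5$ the usual condition $\int_{|x|>R+|t|}|\nabla_{t,x}u|^2dx\to0$ as $t\to\pm\infty$ implies Definition \ref{nonrad}. To see this, extend $u_t$ into the ball $|x|<\rho=R+|t|$ by zero, and extend $u$ by $u(\rho^2x/|x|^2,t)$; this at most doubles the energy. So Proposition \ref{main} includes the endpoint $\kappa=1$ of the estimate from \cite{LSWW} recalled in the introduction.
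\end{remark}

\appendix
\section{Radiation fields in energy sub-critical space}

The following is \cite[Proposition 2.2]{LSW}. It is not used above, and the proof is a condensed form of the original one.

\begin{proposition}
Let $d\geq3$ and $0<\beta<1$. The maps $(u_0,u_1)\mapsto\sqrt2\,G_\pm$ of Theorem \ref{radiation} extend to isometries from $\dot H^\beta\times\dot H^{\beta-1}(\Rm^d)$ onto $L^2(\Sm^{d-1};\dot H^{\beta-1}(\Rm))$. For data in this space, \eqref{convergence} holds in $\dot H^{\beta-1}(\Rm^d)$.
\end{proposition}

\begin{proof}
By \eqref{convergence}, these unitary maps turn the wave group into translations in $s$. Hence they turn the modulus $|D_x|$ of its generator into $|D_s|$, and the spectral theorem gives the isometry for every $\beta\in[0,1]$.

The operators $\mathbf{A}_t^\pm$ are bounded on $L^2$, uniformly in $t$. They are also uniformly bounded on $\dot H^{-1}$. Indeed, let $G=\partial_sH$ with $H\in C_0^\infty$, and let $h$ be a component of $\mathbf{A}_t^\pm H$. The same component of $\mathbf{A}_t^\pm G$ is $\operatorname{div}(\theta h)-\frac{d-1}{2|x|}h$. By Hardy's inequality its $\dot H^{-1}$ norm is $\lesssim_d\|h\|_{L^2}\leq\|H\|_{L^2}=\|G\|_{\dot H^{-1}}$.

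Thus the expression $e(t)$ in \eqref{convergence}, as a linear function of $G_\pm$, is uniformly bounded on $L^2$ and on $\dot H^{-1}$, and by interpolation on $\dot H^{\beta-1}$. For $G_\pm$ in the dense subspace $L^2\cap\dot H^{-1}$, Theorem \ref{radiation} gives $\|e(t)\|_{\dot H^{\beta-1}}\leq\|e(t)\|_{L^2}^\beta\|e(t)\|_{\dot H^{-1}}^{1-\beta}\to0$. The claim follows by density.
\end{proof}

\end{document}
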